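\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\EE{\mathbb E}
\def\F{\mathcal F}\def\Rat{\mathcal R}\def\Nor{\mathcal N}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\Var{\operatorname{Var}}
\def\eps{\varepsilon}\def\ii{{\rm i}}\def\ee{{\rm e}}\def\dd{\,{\rm d}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A necessary and sufficient condition for mesoscopic equilibrium\\ in Dyson's Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the mesoscopic linear statistics of Dyson's Brownian motion obey the Central Limit Theorem that holds in the bulk of the Gaussian $\beta$-ensemble. This happens if and only if the number of particles in the window tends to infinity and the hyperbolic derivative of the subordination map tends to zero. The criterion holds for every $\beta>0$, with no assumption on the initial points, the time, or the position and size of the window. As a consequence, from any bounded initial configuration the system is in equilibrium at time $t\le1$ on every scale $1/n\ll\eta\ll t$, around all but a vanishing fraction of the mass. We also describe the transition to equilibrium and the regime before it, for deterministic and for independent initial points. The main tool is a local law with Gaussian tails and no logarithmic loss, whose constant depends only on $\beta$.
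\end{abstract}

\tableofcontents

\section{Introduction}

Dyson's Brownian motion \cite{Dy} with parameter $\beta>0$ is the particle system
\begin{equation}\label{sde}
{\rm d}x_j=\sqrt{\frac{2}{\beta n}}\dd B_j+\frac1n\sum_{k\ne j}\frac{{\rm d}t}{x_j-x_k},\qquad x_j(0)=\xi_j,\qquad 1\le j\le n,
\end{equation}
driven by independent standard Brownian motions. For every $\beta>0$ and all $\xi_1\le\dots\le\xi_n$ it has a unique ordered strong solution, whose drift is almost surely locally integrable in time \cite{CL}. The process
\begin{equation}\label{ou}
s\mapsto \ee^{-s}x_j\big(\tfrac12(\ee^{2s}-1)\big)
\end{equation}
solves the same system with the additional drift $-x_j\dd s$, and the invariant law of that system is the Gaussian $\beta$-ensemble. Since we allow arbitrary times and windows, the two versions are equivalent for our purposes, and we work with \eqref{sde}.

Dyson predicted that small scales reach equilibrium before large ones. Duits and Johansson \cite{DJ} tested this on the linear statistics $\sum_jf((x_j(t)-E)/\eta)$. They took $\beta=2$, $f\in C^1_c(\R)$, $\eta=n^{-\alpha}$ and $t\asymp n^{-\gamma}$ with $0<\alpha,\gamma<1$, and initial points that approximate the semicircle law at a polynomial rate. They proved the equilibrium Central Limit Theorem for $\alpha>\gamma$, found a different Gaussian limit for $\alpha=\gamma$, and showed that the variance tends to zero for $\alpha<\gamma$. They also obtained a phase diagram for independent initial points.

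The equilibrium part of their result has since been extended. Landon, Sosoe and Yau \cite{LSY} treated the classical values of $\beta$ and locally regular initial points. The work closest to ours is that of Huang and Landon \cite{HL}, who allow $\beta\ge1$ and a general potential. For short times they prove a local law that is optimal up to a power of $\log n$. They deduce the Central Limit Theorem for $1/n\ll\eta\ll t\ll1$, assuming that the initial density is bounded above and below down to a scale much smaller than $t$. Regular edges are treated in \cite{AH}, and related matrix models in \cite{LSX,Ri}. Recent papers on general initial data prove macroscopic confinement \cite{HX} and convergence to the Airy$_\beta$ line ensemble at a regular edge \cite{HXX}. For $\beta$-ensembles themselves, mesoscopic Central Limit Theorems are proved in \cite{BL,Pe,DLP}, and a local law without logarithmic loss in \cite{BMP}.

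Out of equilibrium, these Central Limit Theorems give sufficient conditions. They require some regularity of the density, and a logarithmic or polynomial separation from the microscopic scale. Here we remove both requirements and find the exact condition. Two explicit numbers $N$ and $q$ are attached to the initial points, the time and the window. Our main result, Theorem \ref{th:main}, says that equilibrium holds if and only if $N\to\infty$ and $q\to0$. It implies a mesoscopic form of Dyson's prediction for every bounded initial configuration (Corollary \ref{cor:most}). Theorem \ref{th:transition} covers the transition and gives a Central Limit Theorem in the regime $\alpha<\gamma$, which was left open in \cite{DJ}. Theorem \ref{th:random} establishes the phase diagram for independent initial points for all $\beta$, as anticipated there.

\section{Statement of results}

Throughout, $\beta\in(0,\infty)$ is fixed, $\HH$ is the upper half-plane, and $\|X\|_p=(\EE|X|^p)^{1/p}$ for a random variable $X$.

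\subsection{The parameters of a window}

Let $\mu_0=\frac1n\sum_j\delta_{\xi_j}$ and $m_0(z)=\int(x-z)^{-1}\dd\mu_0(x)$. We use the following standard facts, see \cite{Bi}. For $t\ge0$ and $z\in\HH$ the equation
\begin{equation}\label{fc}
m=m_0(z+tm)
\end{equation}
has exactly one solution $m=m_t(z)$ in $\HH$. It is the Stieltjes transform of a probability measure $\mu_t$, the free convolution of $\mu_0$ with the semicircle law of variance $t$. This is true for any probability measure $\mu_0$. If $\mu_0$ is supported in $[-a,a]$, then $\mu_t$ is supported in $[-a-2\sqrt t,a+2\sqrt t]$.

Fix $t>0$ and let $\omega(z)=z+tm_t(z)$ be the subordination map. We identify the window of width $\eta$ around $E$ with the point $z=E+\ii\eta$, and set
\begin{equation}\label{param}
N(z)=n\eta\Im m_t(z),\qquad q(z)=\frac{\eta\,|\omega'(z)|}{\Im\omega(z)},\qquad \tau(z)=\frac{t\Im m_t(z)}{\eta}.
\end{equation}
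Thus $N(z)=n\int\eta^2|x-z|^{-2}\dd\mu_t(x)$ is a smoothed count of the particles in the window, and $q(z)\in(0,1]$ is the hyperbolic derivative of $\omega$. The linear statistic is
\[
Y_z(f)=\sum_{j=1}^nf\Big(\frac{x_j(t)-E}{\eta}\Big)-n\int f\Big(\frac{x-E}{\eta}\Big)\dd\mu_t(x).
\]
Our test functions form the space $\F$ of real, locally absolutely continuous $f$ that vanish at $\pm\infty$ and satisfy
\[
\|f\|_\F=\int|f'(u)|\dd u+\bigg(\iint\Big(\frac{f(u)-f(v)}{u-v}\Big)^2\dd u\dd v\bigg)^{1/2}<\infty .
\]
This norm is invariant under translations and dilations. The space contains every compactly supported $f$ with $f'\in L^r$ for some $r>1$, as well as the whole weighted Lipschitz space $\mathcal L_w$ of \cite{DJ}. With the unitary Fourier transform, put
\begin{equation}\label{sigma}
\sigma_\tau(f)^2=\frac1{\beta\pi}\int|k|\,(1-\ee^{-2\tau|k|})\,|\hat f(k)|^2\dd k,\qquad 0\le\tau\le\infty .
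\end{equation}
The equilibrium variance is $\sigma_\infty(f)^2=\frac1{2\beta\pi^2}\iint\big(\frac{f(u)-f(v)}{u-v}\big)^2\dd u\dd v$.

\subsection{Deterministic initial points}

For each $n$ choose any initial points, any time $t_n>0$ and any window $z_n=E_n+\ii\eta_n$. We write $N_n,q_n,\tau_n$ and $Y_n$ for the corresponding quantities.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $N_n\to\infty$ and $q_n\to0$.
\item[(b)] For every $f\in C_c^\infty(\R)$, $\ Y_n(f)-\EE Y_n(f)\to\Nor(0,\sigma_\infty(f)^2)$ in distribution.
\item[(c)] For every $f\in\F$ and every $\lambda\in\C$, $\ \EE\,\ee^{\lambda Y_n(f)}\to\ee^{\lambda^2\sigma_\infty(f)^2/2}$.
\end{enumerate}
\end{theorem}

For initial points with a regular density, (a) reduces to $1/n\ll\eta\ll t$. In general it does not. If all $\xi_j=0$, for instance, then $q(\ii\eta)=\eta/\sqrt{\eta^2+4t}$, and at $E=0$ the condition reads $\sqrt t/n\ll\eta\ll\sqrt t$. However irregular the initial points are, the familiar condition is sufficient at most locations.

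\begin{corollary}\label{cor:most}
Let the initial points be arbitrary in $[-1,1]$. Suppose that $t_n\le1$, $n\eta_n\to\infty$ and $\eta_n/t_n\to0$. Then there are sets $S_n\subset\R$ with $\mu_{t_n}(S_n)\to1$ such that (a)--(c) hold for every choice of $E_n\in S_n$.
\end{corollary}

When the density is asymptotically constant across the window, the whole approach to equilibrium is governed by $\tau_n$.

\begin{theorem}\label{th:transition}
Suppose that $N_n\to\infty$, $\tau_n\to\tau\in[0,\infty]$ and
\begin{equation}\label{flat}
\frac{\Im m_{t_n}(E_n+\eta_n\zeta)}{\Im m_{t_n}(z_n)}\to1\qquad\text{for every }\zeta\in\HH .
\end{equation}
Then $\EE\,\ee^{\lambda Y_n(f)}\to\ee^{\lambda^2\sigma_\tau(f)^2/2}$ for all $f\in\F$ and $\lambda\in\C$. If $\tau=0$, then moreover, for $f\in C^1_c(\R)$,
\begin{equation}\label{short}
\frac{Y_n(f)-\EE Y_n(f)}{\sqrt{\tau_n}}\to\Nor\Big(0,\frac2{\beta\pi}\int f'(u)^2\dd u\Big)\quad\text{in distribution.}
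\end{equation}
\end{theorem}

No lower bound on $t_n$ is needed in \eqref{short}. The assumptions of \cite{DJ} imply those of Theorem \ref{th:transition}, as we check in Section \ref{sec:regular}.

\subsection{Concentration inequalities}

The results above rest on the following local law. Let
\[
G_t(z)=\frac1n\sum_{j=1}^n\frac1{x_j(t)-z},\qquad \Delta_t(z)=n\big(G_t(z)-m_t(z)\big).
\]

\begin{theorem}\label{th:local}
There is a constant $C$, depending only on $\beta$, such that for all $n$, all initial points, all $t\ge0$, $z\in\HH$ and $p\ge2$,
\[
\|\Delta_t(z)\|_p\le\frac{C\sqrt p}{\Im z}.
\]
\end{theorem}

Since nothing is lost at the microscopic scale, we can also treat rough test functions. Define the local particle spacing by
\begin{equation}\label{star}
\eta_*(x)=\inf\{\Im w+|x-\Re w|:\ w\in\HH,\ N(w)\ge\tfrac12\},\qquad x^*=x+\ii\eta_*(x).
\end{equation}
With $g(z,w)=\log|(z-\bar w)/(z-w)|$ the Green's function of $\HH$, let
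\[
\Gamma(z,w)=g(\omega(z),\omega(w))-g(z,w),\qquad \Gamma(z,z)=-\log q(z).
\]
We write $d_2$ for the quadratic Wasserstein distance between laws on $\R$.

\begin{theorem}\label{th:bv}
There is a constant $C$, depending only on $\beta$, such that for all $n$, all initial points and all $t>0$ the following hold.
\begin{enumerate}
\item For $f\in\F$, $z\in\HH$ and $p\ge2$ we have $\|Y_z(f)\|_p\le Cp\,\|f\|_\F$.
\item For real right-continuous $f$ with finite total variation $\|f\|_{TV}$, the statistic $Y_\ii(f)=\sum_jf(x_j(t))-n\int f\dd\mu_t$ satisfies
\[
d_2\big(Y_\ii(f),\Nor(0,\Sigma(f)^2)\big)\le C\|f\|_{TV},\qquad \Sigma(f)^2=\frac1{\beta\pi^2}\iint\Gamma(x^*,y^*)\dd f(x)\dd f(y).
\]
\end{enumerate}
\end{theorem}

In particular, the number of particles in $[E,\infty)$ is always within a bounded distance of a Gaussian of variance $-(\beta\pi^2)^{-1}\log q(E^*)$.

\subsection{Random initial points}

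Now let the initial points be an independent sample from a probability measure $\nu$, independent of the Brownian motions. Assume that near a point $E$ the measure $\nu$ has a H\"older continuous density, with value $\rho>0$ at $E$. Let $\nu_t$ be its free convolution with the semicircle law of variance $t$, and set
\[
T_n(f)=\sum_{j=1}^nf\Big(\frac{x_j(t_n)-E_n}{\eta_n}\Big)-n\int f\Big(\frac{x-E_n}{\eta_n}\Big)\dd\nu_{t_n}(x),\qquad\hat\tau_n=\frac{\pi\rho\,t_n}{\eta_n}.
\]
Let $P_\tau(u)=\tau/(\pi(u^2+\tau^2))$ be the Poisson kernel, with $P_0*f=f$.

\begin{theorem}\label{th:random}
Let $E_n\to E$, $t_n\to0$, $\eta_n\to0$ and $n\eta_n\to\infty$, and let $0\ne f\in C_c^\infty(\R)$.
\begin{enumerate}
\item If $\hat\tau_n\to\tau\in[0,\infty)$, then $T_n(f)/\sqrt{n\eta_n}\to\Nor\big(0,\rho\|P_\tau*f\|_{L^2}^2\big)$ in distribution.
\item Suppose that $\hat\tau_n\to\infty$. Let $p\ge0$ be the least integer with $I_p=\int u^pf(u)\dd u\ne0$. Then, in distribution,
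\[
\frac{T_n(f)}{\sqrt{s_n^2+\sigma_\infty(f)^2}}\to\Nor(0,1),\qquad\text{where}\quad s_n^2=\binom{2p}p\frac{\rho\,I_p^2}{\pi}\,\frac{n\eta_n}{(2\hat\tau_n)^{2p+1}} .
\]
\end{enumerate}
\end{theorem}

For $\eta_n=n^{-\alpha}$ and $t_n\asymp n^{-\gamma}$, the transitions occur on the lines $\alpha=\gamma$ and $(2p+2)\alpha=1+(2p+1)\gamma$. These are the lines found in \cite{DJ} for $\beta=2$ and semicircular $\nu$, where the statistic is centered by its mean.

\subsection{Further remarks}

\begin{remark}
For $\beta=2$, formula \eqref{sigma} differs from the transitional variance printed in the first arXiv version of \cite{DJ}. At the end of their proof of the variance asymptotics, the expression $2-2\Re\,s^2(s+2\ii\tau)^{-2}$ is evaluated as $8\tau^2/(s^2+4\tau^2)$. Its value is $8\tau^2(3s^2+4\tau^2)/(s^2+4\tau^2)^2$, and with this value their computation gives \eqref{sigma}. Likewise, $4^{2p}$ in their constant $S_p(f)$ should read $4^p$.
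\end{remark}

\begin{remark}
Unlike \cite{HL}, we do not treat non-quadratic potentials. Nor do we claim that $\F$ is the largest possible class. For the Gaussian $\beta$-ensemble on the macroscopic scale, the preprint \cite{Zh} treats $H^{1/2+\epsilon}$ functions supported in the bulk. That regularity condition is not comparable with ours.
\end{remark}

\begin{remark}
Several tools are borrowed. We follow the Stieltjes transform along characteristics as in \cite{HL,Bo}, and the logarithmic potential as in \cite{LS}. The stopping time and Gronwall argument in Step 1 of Section \ref{sec:close}, and the monotonicity in Step 2, are adapted from \cite{HL}. The covariance kernel \eqref{K} is known on the macroscopic scale for deformed Wigner matrices \cite{JL,DF}. The main new point in Theorem \ref{th:local} is that the Gronwall argument is run over a bounded ratio of scales only. The rest of the characteristic is handled by an exact formula, and the two estimates are combined into a closed inequality for the best constant.
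\end{remark}

\subsection{Overview of the rest of the paper}

In Sections \ref{sec:main} and \ref{sec:transition} we prove Theorem \ref{th:main}, Corollary \ref{cor:most} and Theorem \ref{th:transition}. There we take for granted Theorems \ref{th:local} and \ref{th:bv} and a Gaussian approximation, Proposition \ref{prop:gauss}. These are proved in Sections \ref{sec:local} and \ref{sec:bv}, which use only Section \ref{sec:omega} from the earlier proofs. Section \ref{sec:random} deals with random initial points. Except in that last section, constants $C$ depend only on $\beta$.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{The subordination map}\label{sec:omega}

We extend all Stieltjes transforms, and $\omega$, to the lower half-plane by reflection. By \eqref{fc}, $\Phi(w)=w-tm_0(w)$ satisfies $\Phi(\omega(z))=z$. Taking imaginary parts gives
\begin{equation}\label{mass}
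t\int\frac{{\rm d}\mu_0(x)}{|x-\omega(z)|^2}=1-\frac{\Im z}{\Im\omega(z)}<1 .
\end{equation}
By the Cauchy--Schwarz inequality it follows that $|m_t|\le t^{-1/2}$, and that
\[
\frac{z-w}{\omega(z)-\omega(w)}=1-t\int\frac{{\rm d}\mu_0(x)}{(x-\omega(z))(x-\omega(w))}
\]
has positive real part for all $z,w\in\C\setminus\R$. For $z\in\HH$ we get
\begin{equation}\label{omegaprime}
\Re\frac1{\omega'(z)}\ge\frac{\Im z}{\Im\omega(z)},\qquad|\Im\log\omega'(z)|\le\frac\pi2,\qquad\Big|\frac{\omega''(z)}{\omega'(z)}\Big|\le\frac1{\Im z},
\end{equation}
where the last bound is the Schwarz--Pick lemma for $\omega'$. Using the principal logarithm, define the analytic functions
\begin{equation}\label{K}
\Lambda(z,w)=\log\frac{\omega(z)-\omega(w)}{z-w},\qquad K(z,w)=\partial_z\partial_w\Lambda=\frac{\omega'(z)\omega'(w)}{(\omega(z)-\omega(w))^2}-\frac1{(z-w)^2}.
\end{equation}
Then $\Lambda(z,z)=\log\omega'(z)$, and for $z,w\in\HH$,
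\begin{equation}\label{Kq}
K(z,\bar z)=\frac{1-q(z)^2}{4(\Im z)^2},\qquad\Gamma(z,w)=\Re\big(\Lambda(z,\bar w)-\Lambda(z,w)\big).
\end{equation}
Errors will be measured by
\begin{equation}\label{eps}
\eps(z)=\eps(\bar z)=\frac{t}{n\Im z\,\Im\omega(z)}=\frac{\tau(z)}{1+\tau(z)}\,\frac1{N(z)},\qquad z\in\HH.
\end{equation}
By Harnack's inequality and \eqref{omegaprime}, each of $N,q,\tau,\eps$ changes by at most a bounded factor when $z$ moves a bounded hyperbolic distance.

\subsection{Rational test functions}

Put $b=\frac1\beta-\frac12$. The proof of the next proposition is deferred to Section \ref{sec:gauss}.

\begin{proposition}\label{prop:gauss}
Let $w_1,\dots,w_k\in\HH$ and $c_1,\dots,c_k\in\C$. Set
\[
a=b\Re\sum_jc_j\frac{\omega''(w_j)}{\omega'(w_j)},\qquad v=\frac1\beta\Re\sum_{j,l}\big(c_jc_lK(w_j,w_l)+c_j\bar c_lK(w_j,\bar w_l)\big).
\]
Then $v\ge0$ and
\[
d_2\Big(\Re\sum_jc_j\Delta_t(w_j),\ \Nor(a,v)\Big)\le C\sum_j\frac{|c_j|}{\Im w_j}\big(\eps(w_j)+\eps(w_j)^{1/2}\big).
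\]
\end{proposition}

Let $\Rat\subset\F$ be the space of finite sums $f(u)=\Re\sum_jc_j/(u-\zeta_j)$ with $\zeta_j\in\HH$. For such $f$ we have $Y_n(f)=\Re\sum_jc_j\eta_n\Delta_{t_n}(E_n+\eta_n\zeta_j)$. Also $|\hat f(k)|^2=\frac\pi2|\sum_jc_j\ee^{\ii|k|\zeta_j}|^2$, so that
\begin{equation}\label{ratvar}
\sigma_\tau(f)^2=\frac1\beta\sum_{j,l}c_j\bar c_l\Big(\frac1{(\zeta_j-\bar\zeta_l+2\ii\tau)^2}-\frac1{(\zeta_j-\bar\zeta_l)^2}\Big),
\end{equation}
where the first fraction is absent if $\tau=\infty$.

\begin{lemma}\label{lem:dense}
Both $C_c^\infty(\R)$ and $\Rat$ are dense in $\F$. Every $f\in C_c^1(\R)$ is a limit of elements of $\Rat$ in the seminorm $\sup_u\sqrt{1+u^2}\,|f'(u)|$.
\end{lemma}

\begin{proof}
For $f\in\F$, the function $h_\delta=\max(-\delta,\min(f,\delta))$ tends to $0$ in $\F$ as $\delta\downarrow0$. This follows by dominated convergence, since $f'=0$ almost everywhere on $\{f=0\}$. The function $f-h_\delta$ has compact support. Translation is continuous in $\F$, so mollification shows that $C_c^\infty(\R)$ is dense.

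Let $f\in C^1_c(\R)$. Then $P_\delta*f\to f$ in $\F$. This also holds in the seminorm, because $P_\delta*f'\to f'$ uniformly and $P_\delta*f'(u)=O(\delta/u^2)$ for large $|u|$. Finally, $y\mapsto P_\delta(\cdot-y)\in\Rat$ is continuous in both topologies, so $P_\delta*f$ is a limit of Riemann sums belonging to $\Rat$.
\end{proof}

\begin{lemma}\label{lem:extend}
If $Y_n(f)\to\Nor(0,\sigma_\tau(f)^2)$ in distribution for all $f$ in a dense subspace of $\F$, then this holds for all $f\in\F$, with convergence of all moments and of the moment generating function on $\C$. The same is true for $Y_n-\EE Y_n$.
\end{lemma}

\begin{proof}
Convergence in distribution extends because $\|Y_n(f)\|_2+\sigma_\tau(f)\le C\|f\|_\F$ by Theorem \ref{th:bv}. It remains to show that $\sup_n\EE\,\ee^{\lambda|Y_n(f)|}<\infty$ for each $\lambda>0$. Write $f=f_1+f_2$ with $f_1\in\Rat$. By Theorem \ref{th:local}, $\|Y_n(f_1)\|_p=O(\sqrt p)$ uniformly in $n$, so $\EE\,\ee^{2\lambda|Y_n(f_1)|}$ is bounded. By Theorem \ref{th:bv}, so is $\EE\,\ee^{2\lambda|Y_n(f_2)|}$, provided we choose $f_1$ with $\lambda\|f_2\|_\F$ small enough.
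\end{proof}

\subsection{A distortion estimate}

Condition (a) involves $\omega$ at a single point. The next lemma shows that it forces $\omega$ to be almost affine on the whole window. This takes the place of a regularity assumption on the initial points.

\begin{lemma}\label{lem:distortion}
There are absolute constants $c,C>0$ such that, for $z,z'\in\HH$,
\[
\delta:=q(z)\frac{|z'-z|}{\Im z}\le c\qquad\text{implies}\qquad\Big|\frac{\omega'(z')}{\omega'(z)}-1\Big|\le C\delta .
\]
\end{lemma}

\begin{proof}
Put $w=\omega(z)$, $y=\Im w$, ${\rm d}\tilde\mu=t|x-w|^{-2}\dd\mu_0$ and $\chi(x)=2\ii y/(x-w)$. Then $1+\chi=(x-\bar w)/(x-w)$ has modulus one, so $-\Re\chi=|\chi|^2/2$. By \eqref{mass},
\[
\Phi'(w)=1-\int(1+\chi)\dd\tilde\mu=\frac{\Im z}y-\int\chi\dd\tilde\mu .
\]
Here $\Im z/y>0$, and $-\int\chi\dd\tilde\mu$ has real part $\frac12\int|\chi|^2\dd\tilde\mu\ge0$. Hence
\[
\Big|\int\chi\dd\tilde\mu\Big|\le|\Phi'(w)|,\qquad\int|\chi|^2\dd\tilde\mu\le2|\Phi'(w)| .
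\]
Let $|h|\le y/2$ and $r=h/(2\ii y)$. Then $x-w-h=(x-w)(1-r\chi)$ and $|r\chi|\le\frac12$, so
\[
\Phi'(w+h)-\Phi'(w)=-\int(1+\chi)\big((1-r\chi)^{-2}-1\big)\dd\tilde\mu=-2r\int\chi\dd\tilde\mu+O\Big(|r|\int|\chi|^2\dd\tilde\mu\Big).
\]
Thus, for an absolute constant $C_0\ge1$,
\begin{equation}\label{Phi}
\big|\Phi'(w+h)/\Phi'(w)-1\big|\le C_0|h|/y .
\end{equation}
Now move along the segment from $z$ to $z'$, and recall that $\omega'=1/\Phi'(\omega)$. As long as $|\omega-w|\le y/(2C_0)$, \eqref{Phi} gives $|\omega'|\le2|\omega'(z)|$, and therefore $|\omega-w|\le2\delta y$. If $\delta\le1/(8C_0)$, this persists up to $z'$ by continuity. The lemma follows from \eqref{Phi} with $h=\omega(z')-w$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
Assume (a). Write $z=E_n+\eta_n\zeta$ and $w=E_n+\eta_n\zeta'$. All limits below are locally uniform in $\zeta,\zeta'\in\HH$. By Lemma \ref{lem:distortion}, $\omega'(z)/\omega'(z_n)\to1$, and hence $\Lambda(z,w)-\log\omega'(z_n)\to0$. Differentiating in $\zeta$ and $\zeta'$ gives
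\[
\eta_n^2K(z,w)\to0,\qquad\eta_n\,\omega''(z)/\omega'(z)\to0 .
\]
Since $|\omega(z)-\omega(\bar w)|^2\ge4\Im\omega(z)\Im\omega(w)$, we also have
\[
\Big|\eta_n^2K(z,\bar w)+\frac1{(\zeta-\bar\zeta')^2}\Big|\le\frac{q(z)q(w)}{4\Im\zeta\,\Im\zeta'}\to0 .
\]
Moreover $\eps(z)\le1/N(z)\to0$. Proposition \ref{prop:gauss} and \eqref{ratvar} now show that $Y_n(f)\to\Nor(0,\sigma_\infty(f)^2)$ for $f\in\Rat$. Lemmas \ref{lem:dense} and \ref{lem:extend} give (c).

Statement (c) implies convergence in distribution and $\EE Y_n(f)\to0$, hence (b).

Finally, assume (b). By Lemmas \ref{lem:dense} and \ref{lem:extend}, it holds with convergence of variances for $f_1(u)=\Im(u-\ii)^{-1}$ and $f_2(u)=\Re(u-\ii)^{-1}$. By \eqref{ratvar}, both limiting variances equal $1/(4\beta)$. Since $f_1\ge0$ we have $Y_n(f_1)\ge-N_n$, and $|\EE Y_n(f_1)|\le C$ by Theorem \ref{th:local}. A nondegenerate Gaussian is not bounded below, so $N_n\to\infty$. Proposition \ref{prop:gauss} and \eqref{Kq} then give
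\[
\Var Y_n(f_1)+\Var Y_n(f_2)=\frac2\beta\,\eta_n^2K(z_n,\bar z_n)+o(1)=\frac{1-q_n^2}{2\beta}+o(1).
\]
The left-hand side tends to $1/(2\beta)$, so $q_n\to0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:most}}

\begin{proof}
We drop the index $n$ and assume $\eta\le1$. The measure $\mu_t$ is supported in $[-3,3]$. The function $\varphi(E)=N(E+\ii\eta)^{-1}+q(E+\ii\eta)^2$ changes by at most a bounded factor over a distance $\eta$. Therefore
\[
\int\varphi\dd\mu_t\le\frac C\eta\int_{-4}^4\varphi(E)\,\mu_t([E-\eta,E+\eta])\dd E\le C\int_{-4}^4\varphi(E)\Im m_t(E+\ii\eta)\dd E .
\]
We have $\Im m_t/N=1/(n\eta)$. By $t\Im m_t\le\Im\omega$ and the first inequality in \eqref{omegaprime},
\[
q^2\Im m_t\le\frac{\eta^2|\omega'|^2}{t\Im\omega}\le\frac\eta t\Re\omega' .
\]
Since $|\omega(z)-z|\le\sqrt t\le1$, we have $\int_{-4}^4\Re\omega'(E+\ii\eta)\dd E\le10$. Hence
\[
\int\varphi\dd\mu_t\le\delta_n:=C\Big(\frac1{n\eta}+\frac\eta t\Big)\to0 .
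\]
Take $S_n=\{\varphi\le\sqrt{\delta_n}\}$ and apply Markov's inequality and Theorem \ref{th:main}.
\end{proof}

\section{Proof of Theorem \ref{th:transition}}\label{sec:transition}

\subsection{A variance bound for short times}

We need the following standard consequence of the convexity of the interaction.

\begin{lemma}\label{lem:poincare}
If $f\in C^1(\R)$ is bounded with bounded derivative, then
\[
\Var Y_z(f)\le\frac{2\tau(z)}\beta\Big(1+\frac C{N(z)}\Big)\sup_u(1+u^2)f'(u)^2 .
\]
\end{lemma}

\begin{proof}
Let $x$ and $\tilde x$ solve \eqref{sde} with noises $B$ and $B+h$, where $h$ is a Cameron--Martin path. Both solutions are ordered, so at almost every time the scalar product of $x-\tilde x$ with the difference of the interaction drifts is
\[
\frac1n\sum_{j>k}\big((x_j-x_k)-(\tilde x_j-\tilde x_k)\big)\Big(\frac1{x_j-x_k}-\frac1{\tilde x_j-\tilde x_k}\Big)\le0 .
\]
It follows that $|x(t)-\tilde x(t)|\le(2t/\beta n)^{1/2}\|\dot h\|_{L^2}$. A Wiener functional that is Lipschitz in the Cameron--Martin directions has a Malliavin derivative bounded by its Lipschitz constant \cite{ES}. The chain rule and the Gaussian Poincar\'e inequality therefore give
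\[
\Var Y_z(f)\le\frac{2t}{\beta n\eta^2}\,\EE\sum_jf'(u_j)^2,\qquad u_j=\frac{x_j(t)-E}\eta .
\]
By Theorem \ref{th:local}, $\EE\sum_j(1+u_j^2)^{-1}\le N(z)+C$. Since $tN(z)/(n\eta^2)=\tau(z)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:transition}}

\begin{proof}
Let $h_n(\zeta)=(m_{t_n}(E_n+\eta_n\zeta)-m_{t_n}(z_n))/\Im m_{t_n}(z_n)$. The maps $\ii+h_n$ send $\HH$ to $\HH$ and fix $\ii$, so they form a normal family. By \eqref{flat}, $h_n\to0$ locally uniformly. Furthermore,
\[
\omega(E_n+\eta_n\zeta)=\Re\omega(z_n)+\eta_n\big(\zeta+\ii\tau_n+\tau_nh_n(\zeta)\big).
\]
If $\tau=\infty$, then $q_n=|1+\tau_nh_n'(\ii)|/(1+\tau_n)\to0$, and Theorem \ref{th:main} applies.

Let $\tau<\infty$. With $z=E_n+\eta_n\zeta$ and $w=E_n+\eta_n\zeta'$ we obtain, locally uniformly,
\[
\Lambda(z,w)=o(\tau_n),\qquad\Lambda(z,\bar w)=\log\Big(1+\frac{2\ii\tau_n}{\zeta-\bar\zeta'}\Big)+o(\tau_n),\qquad\eps(z)=O\Big(\frac{\tau_n}{N_n}\Big).
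\]
We differentiate the first two relations and use Proposition \ref{prop:gauss} and \eqref{ratvar}. For $f\in\Rat$, the law of $Y_n(f)$ is then within $d_2$-distance $o(\sqrt{\tau_n})$ of a Gaussian with mean $o(\tau_n)$ and variance $\sigma_{\tau_n}(f)^2+o(\tau_n)$. Lemmas \ref{lem:dense} and \ref{lem:extend} give the first assertion.

If $\tau=0$, then $\sigma_{\tau_n}(f)^2/\tau_n\to\frac2{\beta\pi}\int f'^2$, so \eqref{short} holds for $f\in\Rat$. It extends to $C^1_c(\R)$ by Lemmas \ref{lem:dense} and \ref{lem:poincare}.
\end{proof}

\subsection{Regular initial points}\label{sec:regular}

The next lemma lets us verify \eqref{flat} at time zero. In it, $\mu_0$ may be any sequence of probability measures.

\begin{lemma}\label{lem:fixed}
Let $r_n>0$ and $\theta_n=t_n/r_n\to\theta\in[0,\infty)$. Suppose that $A_n(\zeta)=m_0(E_n+r_n\zeta)$ converges locally uniformly on $\HH$ to a constant $\kappa\in\HH$. Let $D$ be open with compact closure in $\{\zeta:\Im(\zeta+\theta\kappa)>0\}$. Then for large $n$ there is an analytic function $a_n$ on $D$ such that
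\[
a_n(\zeta)=A_n(\zeta+\theta_na_n(\zeta))\ \text{ on }D,\qquad a_n(\zeta)=m_{t_n}(E_n+r_n\zeta)\ \text{ on }D\cap\HH,
\]
and $a_n\to\kappa$ uniformly on $D$.
\end{lemma}

\begin{proof}
For $\zeta\in D$, $n$ large and $a$ in a small closed disc in $\HH$ around $\kappa$, the point $\zeta+\theta_na$ stays in a compact subset of $\HH$. There $A_n\to\kappa$ and $A_n'\to0$. So $a\mapsto A_n(\zeta+\theta_na)$ is a contraction of the disc. Its fixed point is analytic in $\zeta$ and tends to $\kappa$. For $\zeta\in\HH$ it is the unique solution of \eqref{fc}.
\end{proof}

Suppose that $n\eta_n\to\infty$ and that $A_n\to\kappa$ with $r_n=\max(\eta_n,t_n)$. Applying the lemma along subsequences gives $m_{t_n}(E_n+\eta_n\zeta)\to\kappa$ for each $\zeta\in\HH$. Hence \eqref{flat} holds, $N_n\to\infty$, and $\tau_n\sim t_n\Im\kappa/\eta_n$.

In \cite{DJ} the process \eqref{ou} is observed at time $s=\tau n^{-\gamma}/\sqrt{2-x_*^2}$, on the scale $n^{-\alpha}$ around $x_*\in(-\sqrt2,\sqrt2)$. This corresponds to $t_n\sim s$, $E_n=\ee^sx_*$ and $\eta_n=\ee^sn^{-\alpha}$. Their assumption is that $m_0(w)$ differs from the transform of the semicircle law by $O(n^\delta(n\Im w)^{-1/2})$ for $\Re w$ near $x_*$ and $\Im w\ge1/n$, where in particular $\delta<(1-\gamma)/2$. It gives $A_n\to-x_*+\ii\sqrt{2-x_*^2}$. So Theorem \ref{th:transition} applies, with $\tau_n\sim\tau n^{\alpha-\gamma}$.

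\section{Proof of Theorem \ref{th:local} and Proposition \ref{prop:gauss}}\label{sec:local}

\subsection{A decomposition along characteristics}

Fix $t>0$. For $z\in\C\setminus\R$ and $0\le s\le t$ let
\[
z_s=z+(t-s)m_t(z),\qquad\eta_s=|\Im z_s| .
\]
Then $z_0=\omega(z)$, $z_t=z$, and $m_s(z_s)=m_t(z)$ by uniqueness in \eqref{fc}. Differentiating this identity gives Burgers' equation $\partial_sm_s=m_sm_s'$. We will use
\begin{equation}\label{integrals}
\int_0^t\frac{{\rm d}s}{n\eta_s^2}=\eps(z),\qquad\int_0^t\!\!\int\frac{{\rm d}\mu_s(x)}{(x-z_s)(x-w_s)}\dd s=\Lambda(z,w).
\end{equation}
The first formula is immediate. In the second, the inner integral equals
\[
\frac{m_t(z)-m_t(w)}{z_s-w_s}=-\partial_s\log\frac{z_s-w_s}{z-w},
\]
and the last quotient moves along a segment in the right half-plane that ends at $1$.

Define $L_s(z)=\sum_j\log(x_j(s)-z)-n\int\log(x-z)\dd\mu_s(x)$, so that $L_s'=-\Delta_s$. Let
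\begin{gather*}
M(z)=\sqrt{\frac2{\beta n}}\sum_j\int_0^t\frac{{\rm d}B_j(s)}{x_j(s)-z_s},\qquad R(z)=-\frac1n\int_0^t\Big(\frac12\Delta_s(z_s)^2+b\Delta_s'(z_s)\Big)\dd s,\\
\mathcal E(z,w)=\frac1n\int_0^t\frac{\Delta_s(z_s)-\Delta_s(w_s)}{z_s-w_s}\dd s .
\end{gather*}
We write $[\cdot,\cdot]$ for the bilinear quadratic covariation at time $t$ of two stochastic integrals.

\begin{lemma}\label{lem:decomp}
For $z,w\in\C\setminus\R$,
\[
L_t(z)=M(z)-b\log\omega'(z)+R(z),\qquad[M(z),M(w)]=\frac2\beta\big(\Lambda(z,w)+\mathcal E(z,w)\big).
\]
\end{lemma}

\begin{proof}
Symmetrizing in $j$ and $k$ gives, at almost every time,
\[
\frac1n\sum_{j\ne k}\frac1{(x_j-z)(x_j-x_k)}=-\frac n2G_s(z)^2+\frac12G_s'(z).
\]
Integrating Burgers' equation from $z$ to infinity gives $\partial_s\int\log(x-z)\dd\mu_s=-m_s(z)^2/2$. So for fixed $z$, It\^o's formula reads
\begin{equation}\label{ito}
{\rm d}L_s(z)=-\frac n2\big(G_s^2-m_s^2\big)(z)\dd s-bG_s'(z)\dd s+\sqrt{\frac2{\beta n}}\sum_j\frac{{\rm d}B_j}{x_j-z}.
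\end{equation}
Moving along $z_s$ adds the term $(m_s\Delta_s)(z_s)\dd s$. The total drift is then $-\Delta_s^2/(2n)-bm_s'-b\Delta_s'/n$, evaluated at $z_s$. We integrate, using $L_0=0$ and \eqref{integrals} with $w=z$. The formula for the covariation also follows from \eqref{integrals}.
\end{proof}

All integrands are analytic in $z$ and bounded, locally uniformly in $z$, by deterministic constants. We may therefore differentiate, and obtain
\begin{equation}\label{decomp}
\Delta_t=-M'+b\frac{\omega''}{\omega'}-R',\qquad[M'(z),M'(w)]=\frac2\beta\big(K+\partial_z\partial_w\mathcal E\big)(z,w).
\end{equation}
If instead we first differentiate \eqref{ito} and then move along $z_s$, we get
\begin{equation}\label{closed}
{\rm d}\big(\Delta_s(z_s)\big)=\big(\Delta_sG_s'+bG_s''\big)(z_s)\dd s-\sqrt{\frac2{\beta n}}\sum_j\frac{{\rm d}B_j}{(x_j-z_s)^2}.
\end{equation}

\subsection{A first bound}

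Fix $n$ and the initial points, and let
\[
A=\max\Big(1,\ \sup\big\{p^{-1/2}\,\Im z\,\|\Delta_s(z)\|_p:\ s\ge0,\ z\in\HH,\ p\ge2\big\}\Big).
\]
Trivially $A\le2n$. Theorem \ref{th:local} is the statement that $A\le C$.

For all $z,w\in\C\setminus\R$ we have
\begin{equation}\label{quot}
\|\Delta_s'(z)\|_p\le\frac{CA\sqrt p}{|\Im z|^2},\qquad\Big\|\frac{\Delta_s(z)-\Delta_s(w)}{z-w}\Big\|_p\le\frac{CA\sqrt p}{|\Im z||\Im w|}.
\end{equation}
The first bound follows from Cauchy's formula. For the second, let $|\Im z|\ge|\Im w|$. If $|z-w|\ge|\Im z|/2$, estimate the two terms separately. Otherwise integrate the first bound along the segment from $z$ to $w$.

By \eqref{quot}, \eqref{integrals} and the inequalities of Minkowski and Cauchy--Schwarz,
\begin{equation}\label{errors}
\|R(z)\|_p\le CpA^2\eps(z),\qquad\|\mathcal E(z,w)\|_p\le C\sqrt p\,A\,\big(\eps(z)\eps(w)\big)^{1/2}.
\end{equation}
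By Cauchy's formula and Harnack's inequality, a derivative in $z$ or $w$ costs a factor $C/|\Im z|$ or $C/|\Im w|$ in these bounds.

For a continuous martingale $X$ started at zero and $p\ge2$, the Burkholder--Davis--Gundy inequality holds in the form $\|\sup|X|\|_p\le C\sqrt p\,\|[X,\bar X]\|_{p/2}^{1/2}$ \cite{Da}. Let $z\in\HH$ and $\eta=\Im z$. By \eqref{Kq}, $\eta^2K(z,\bar z)\le\frac14$, however long the characteristic is. Hence \eqref{decomp} and \eqref{errors} give $\eta\|M'(z)\|_p\le C\sqrt p\,(1+\sqrt p\,A\eps(z))^{1/2}$. Together with \eqref{omegaprime} and $\eps\le1/N$, this yields
\begin{equation}\label{first}
\eta\|\Delta_t(z)\|_p\le C\sqrt p+\frac{CpA^2}{N(z)}\qquad\text{for all }t>0,\ z\in\HH,\ p\ge2 .
\end{equation}

\subsection{Proof of Theorem \ref{th:local}}\label{sec:close}

The bound \eqref{first} improves on the definition of $A$ only when $N(z)$ is a large multiple of $\sqrt p\,A$. We use \eqref{closed} to reach a small multiple, and monotonicity below that.

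\begin{proof}
Let $0<\delta<1$ and $\ell=\delta^{-6}$. The constants $C$ below do not depend on $\delta$. Fix $t>0$, $p\ge2$ and $z=E+\ii\eta\in\HH$, and write $m=m_t(z)$ and $N=N(z)$.

\emph{Step 1: the case $N\ge\delta\sqrt p\,A$.} Let $s_0$ be the time at which $\eta_{s_0}=\ell\eta$, or $s_0=0$ if $\eta_0\le\ell\eta$. In the first case we apply \eqref{first} at time $s_0$ and at the point $z_{s_0}$, where the particle count is $n\eta_{s_0}\Im m=\ell N$. In the second case $\Delta_{s_0}=0$. In both cases,
\begin{equation}\label{start}
\eta\|\Delta_{s_0}(z_{s_0})\|_{2p}\le C\sqrt p+\frac{CpA^2}{\ell^2N}.
\end{equation}
Let $T$ be the first time $s\in[s_0,t]$ at which $|\Delta_s(z_s)|\ge\frac n2\Im m$, with $T=\infty$ if there is none. For $s_0\le s<T\wedge t$ we have $\Im G_s(z_s)\le\frac32\Im m$, and so
\[
|G_s'(z_s)|\le\frac{3\Im m}{2\eta_s},\qquad|G_s''(z_s)|\le\frac{3\Im m}{\eta_s^2},\qquad\frac1n\sum_j\frac1{|x_j-z_s|^4}\le\frac{3\Im m}{2\eta_s^3}.
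\]
Recall that ${\rm d}\eta_s=-\Im m\dd s$. On $[s_0,T\wedge t]$, the term $bG_s''$ in \eqref{closed} thus contributes at most $3|b|/\eta$, and the martingale term has quadratic variation at most $3/(2\beta\eta^2)$. Let $Q$ be the maximum modulus on this interval of that martingale, started at $s_0$, and put
\[
Z=\ell^{3/2}\big(\eta|\Delta_{s_0}(z_{s_0})|+3|b|+\eta Q\big).
\]
Since $\int_{s_0}^{T\wedge t}|G_s'(z_s)|\dd s\le\frac32\log\ell$, Gronwall's inequality gives $\eta|\Delta_s(z_s)|\le Z$ on $[s_0,T\wedge t]$. The loss $\ell^{3/2}$ is smaller than the gain $\ell^2$ in \eqref{start}, and we get
\[
\|Z\|_{2p}\le C\ell^{3/2}\sqrt p+\frac{CpA^2}{\ell^{1/2}N}\le C\sqrt p\,(\delta^{-9}+\delta^2A).
\]
If $T=\infty$, then $\eta|\Delta_t(z)|\le Z$. If $T\le t$, then $Z\ge N/2$. In either case,
\[
\eta|\Delta_t(z)|\le Z+\frac{2Z}N\,\eta|\Delta_t(z)| .
\]
By H\"older's inequality and the definition of $A$,
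\begin{equation}\label{step1}
\eta\|\Delta_t(z)\|_p\le\Big(1+\frac{2\sqrt{2p}\,A}N\Big)\|Z\|_{2p}\le C\sqrt p\,(\delta^{-10}+\delta A).
\end{equation}

\emph{Step 2: the imaginary part when $N<\delta\sqrt p\,A$.} The quantity $\eta\Im\Delta_t(z)$ is the difference of $n\eta\Im G_t(z)$ and $N(z)$. Both are positive, continuous and increasing in $\eta$, with limit $n$. If $n\le\delta\sqrt p\,A$, then $\eta|\Im\Delta_t(z)|\le\delta\sqrt p\,A$. Otherwise there is $z'=E+\ii\eta'$ with $\eta'>\eta$ and $N(z')=\delta\sqrt p\,A$, and
\[
\eta|\Im\Delta_t(z)|\le N(z')+\eta'|\Delta_t(z')| .
\]
We apply \eqref{step1} at $z'$. Together with Step 1, this shows that for every $z\in\HH$,
\begin{equation}\label{step2}
\Im z\,\|\Im\Delta_t(z)\|_p\le C\sqrt p\,(\delta^{-10}+\delta A).
\end{equation}

\emph{Step 3: conclusion.} Since $\Delta_t$ is analytic, $|\Delta_t'(z)|$ is at most $4/\eta$ times the average of $|\Im\Delta_t|$ over the circle of radius $\eta/2$ around $z$. So \eqref{step2} gives $\|\Delta_t'(z)\|_p\le C\sqrt p\,(\delta^{-10}+\delta A)/\eta^2$. We integrate from $z$ to $E+\ii\infty$, where $\Delta_t$ vanishes, and take the supremum over $t$, $z$ and $p$. The result is
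\[
A\le C_1(\delta^{-10}+\delta A),
\]
with $C_1\ge1$ depending only on $\beta$. As $A$ is finite, the choice $\delta=1/(2C_1)$ gives $A\le(2C_1)^{11}$.
\end{proof}

From now on, \eqref{errors} holds with $A$ absorbed into $C$.

\subsection{Proof of Proposition \ref{prop:gauss}}\label{sec:gauss}

Let $X$ be the terminal value of a real continuous martingale started at zero, with bounded quadratic variation, and let $v\ge0$. Then
\begin{equation}\label{dds}
d_2\big(X,\Nor(0,v)\big)^2\le\EE\big|[X,X]-v\big| .
\end{equation}
Indeed, by the Dambis--Dubins--Schwarz theorem, $X=\tilde B([X,X])$ for a Brownian motion $\tilde B$ on an extension of the probability space, in a filtration for which $[X,X]$ is a stopping time. It\^o's isometry shows that $\EE(X-\tilde B(v))^2$ equals the right-hand side of \eqref{dds}.

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
By \eqref{decomp}, the random variable in the proposition equals $a+X-\Re\sum_jc_jR'(w_j)$, with $X=-\Re\sum_jc_jM'(w_j)$. By \eqref{integrals}, $v$ is obtained from $[X,X]$ by replacing the empirical measure at each time $s$ with $\mu_s$. In particular $v\ge0$. By \eqref{decomp} and \eqref{errors},
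\[
\EE\big|[X,X]-v\big|\le C\Big(\sum_j\frac{|c_j|\,\eps(w_j)^{1/2}}{\Im w_j}\Big)^2,\qquad\|R'(w_j)\|_2\le\frac{C\eps(w_j)}{\Im w_j}.
\]
Now apply \eqref{dds}.
\end{proof}

\section{Proof of Theorem \ref{th:bv}}\label{sec:bv}

\subsection{The counting function}

The function $\eta_*$ in \eqref{star} is finite and $1$-Lipschitz. It is bounded below by $\sqrt t/(2n)$, because $|m_t|\le t^{-1/2}$. We claim that
\begin{equation}\label{Nstar}
\tfrac14\le N(x^*)\le\tfrac12 .
\end{equation}
The upper bound holds because $\eta\mapsto N(x+\ii\eta)$ increases continuously from $0$ to $n$. For the lower bound, let $N(w)\ge\frac12$ and $\eta=\Im w+|x-\Re w|$. For every real $u$ we have $|u-x|/\eta\le\max(1,|u-\Re w|/\Im w)$. Hence $N(x+\ii\eta)\ge N(w)/2\ge\frac14$, and we pass to the infimum.

Let $F(x)=\#\{j:x_j(t)\ge x\}-n\mu_t([x,\infty))$. An expansion at $\pm\infty$ shows that
\[
\Big|\mathbf 1_{u\ge0}-1-\frac1\pi\Im\log(u-\ii)-\frac1\pi\Re\frac1{u-\ii}\Big|\le\frac C{1+u^2},\qquad u\in\R .
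\]
We apply $Y_{x^*}$, which annihilates constants, to the function inside the absolute value. This gives
\[
\big|F(x)-\pi^{-1}\Im L_t(x^*)\big|\le C\big(N(x^*)+\eta_*(x)|\Delta_t(x^*)|\big).
\]
By \eqref{Nstar} and Theorem \ref{th:local}, the right-hand side has $L^p$ norm at most $C\sqrt p$. Next we use Lemma \ref{lem:decomp}, together with $|\Im\log\omega'|\le\pi/2$, \eqref{errors} and $\eps(x^*)\le4$. We find
\begin{equation}\label{count}
\big\|F(x)-\pi^{-1}\Im M(x^*)\big\|_p\le Cp\qquad\text{for all }x\in\R .
\end{equation}

\subsection{Proof of the second part}

\begin{proof}
We have $Y_\ii(f)=\int F\dd f$. Let $X=\pi^{-1}\int\Im M(x^*)\dd f(x)$. Since $\eta_*$ is bounded below, the stochastic Fubini theorem shows that $X$ is a stochastic integral with bounded integrand. Replacing the empirical measures in $[X,X]$ by $\mu_s$ gives, by \eqref{integrals} and \eqref{Kq},
\begin{equation}\label{Sigma}
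\frac2{\beta\pi^2}\int_0^t\!\!\int(\Im\phi_s)^2\dd\mu_s\dd s=\Sigma(f)^2,\qquad\text{where }\ \phi_s(u)=\int\frac{{\rm d}f(x)}{u-(x^*)_s}.
\end{equation}
From \eqref{count}, Lemma \ref{lem:decomp} and \eqref{errors} we obtain
\begin{equation}\label{bvbounds}
\|Y_\ii(f)-X\|_p\le Cp\,\|f\|_{TV},\qquad\big\|[X,X]-\Sigma(f)^2\big\|_p\le C\sqrt p\,\|f\|_{TV}^2 .
\end{equation}
The assertion follows from \eqref{dds}.
\end{proof}

\subsection{Proof of the first part}

\begin{proof}
By the invariance of the norm we may take $z=\ii$. We may also assume that $f$ has compact support, since $\operatorname{sign}(f)(|f|-\delta)_+$ converges uniformly to $f$ as $\delta\downarrow0$ and has norm at most $\|f\|_\F$. By \eqref{bvbounds} and the Burkholder--Davis--Gundy inequality,
\[
\|Y_\ii(f)\|_p\le C\sqrt p\,\Sigma(f)+Cp\,\|f\|_{TV}.
\]
It remains to prove that $\Sigma(f)\le C\|f\|_\F$.

Replacing $(\Im\phi_s)^2$ by $|\phi_s|^2$ in \eqref{Sigma} and using \eqref{integrals}, we get
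\[
\Sigma(f)^2\le\frac2{\beta\pi^2}\iint\Big(\log\big|\omega(x^*)-\overline{\omega(y^*)}\big|-\log\big|x^*-\overline{y^*}\big|\Big)\dd f(x)\dd f(y).
\]
Since $\int{\rm d}f=0$, Frullani's integral shows that the double integral of the first logarithm equals
\[
-\int_0^\infty\Big|\int\ee^{\ii k\omega(x^*)}\dd f(x)\Big|^2\frac{{\rm d}k}k\le0 .
\]
To handle the second logarithm, take $r_0$ large and consider
\[
H(x,y)=\int_0^{r_0}\operatorname{Leb}\big\{u:\ |u-x|\le\tfrac r2,\ |u-y|\le\tfrac r2,\ \eta_*(u)<r\big\}\,\frac{{\rm d}r}{r^2}.
\]
The set has length at most $r$. As $\eta_*$ is $1$-Lipschitz, it is empty for $r\le\frac23\eta_*(x)$, and it has length $(r-|x-y|)_+$ for $r>2\eta_*(x)$. Moreover, $|x^*-\overline{y^*}|$ is comparable to $\max(|x-y|,\eta_*(x))$. Hence, for $x,y$ in the support of $f$,
\[
H(x,y)=\log r_0-\log|x^*-\overline{y^*}|+O(1),
\]
with an absolute implied constant. Using $\int{\rm d}f=0$ once more, we conclude that
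\begin{align*}
-\iint\log|x^*-\overline{y^*}|\dd f(x)\dd f(y)&\le\iint H(x,y)\dd f(x)\dd f(y)+C\|f\|_{TV}^2\\
&\le\int_0^\infty\!\!\int\frac{\big(f(u+\frac r2)-f(u-\frac r2)\big)^2}{r^2}\dd u\dd r+C\|f\|_{TV}^2\le C\|f\|_\F^2 .\qedhere
\end{align*}
\end{proof}

\section{Random initial points}\label{sec:random}

In this section $\mu_t$ and $m_t$ are the random objects built from the sample, and $m_t^\nu$ is the Stieltjes transform of $\nu_t$. Constants may depend on $\nu$ and $f$. We split
\[
T_n(f)=Y_n(f)+X_n,\qquad X_n=n\int f\Big(\frac{x-E_n}{\eta_n}\Big)\dd(\mu_{t_n}-\nu_{t_n})(x).
\]
The term $X_n$ depends only on the initial points, and not on $\beta$.

\subsection{Fluctuations of the free convolution}

Take $r_n=\eta_n$ in the first part of Theorem \ref{th:random} and $r_n=t_n$ in the second. Then $r_n\to0$, $nr_n\to\infty$ and $\theta_n=t_n/r_n\to\theta$, with $\theta=\tau/(\pi\rho)$ and $\theta=1$ respectively. By the H\"older assumption, $m_0^\nu(w)$ has a limit $\kappa$ as $w\to E$ in $\HH$, and $\Im\kappa=\pi\rho$. Define
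\[
A_n(\zeta)=m_0(E_n+r_n\zeta),\qquad A_n^\nu(\zeta)=m_0^\nu(E_n+r_n\zeta),\qquad V_n=\sqrt{nr_n}\,(A_n-A_n^\nu).
\]
Then $V_n(\zeta)$ is a sum of independent centered terms, each bounded by $2/(\sqrt{nr_n}\,|\Im\zeta|)$. Locally uniformly for $\zeta,\zeta'\in\C\setminus\R$,
\[
\EE\,V_n(\zeta)V_n(\zeta')=\frac{A_n^\nu(\zeta)-A_n^\nu(\zeta')}{\zeta-\zeta'}-r_nA_n^\nu(\zeta)A_n^\nu(\zeta')\to\rho\int\frac{{\rm d}u}{(u-\zeta)(u-\zeta')} .
\]
By the theorems of Lindeberg and Montel, $V_n$ converges in distribution, for the topology of locally uniform convergence on $\HH$, to
\[
V(\zeta)=\sqrt\rho\int\frac{{\rm d}W(u)}{u-\zeta},
\]
where ${\rm d}W$ is real white noise. Since $V_n$ determines the initial configuration, Skorokhod's representation theorem lets us assume that the convergence is almost sure.

Lemma \ref{lem:fixed} now applies to both $A_n$ and $A_n^\nu$, and gives functions $a_n$ and $a_n^\nu$. We subtract their fixed point equations and use $(A_n^\nu)'\to0$. For $U_n=\sqrt{nr_n}\,(a_n-a_n^\nu)$ this gives $(1+o(1))\,U_n(\zeta)=V_n(\zeta+\theta_na_n(\zeta))$. Therefore, almost surely,
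\begin{equation}\label{U}
U_n(\zeta)\to V(\zeta+\theta\kappa)\quad\text{locally uniformly on }\{\Im(\zeta+\theta\kappa)>0\}.
\end{equation}
If $\theta>0$, this half-plane contains $\R$, and Stieltjes inversion gives, for large $n$,
\begin{equation}\label{Xn}
X_n=\frac{n\eta_n}{\pi\sqrt{nr_n}}\int f(u)\Im U_n\Big(\frac{\eta_nu}{r_n}\Big)\dd u .
\end{equation}

\subsection{Proof of Theorem \ref{th:random}}

\begin{proof}
\emph{The case $\hat\tau_n\to\infty$.} We expand $U_n$ around $0$ in \eqref{Xn}. By \eqref{U},
\[
X_n=\sqrt{n\eta_n}\,\Big(\frac{\eta_n}{t_n}\Big)^{p+1/2}\frac{I_p}{p!}\Big(\frac1\pi\Im V^{(p)}(\kappa)+o(1)\Big).
\]
The Gaussian $\pi^{-1}\Im V^{(p)}(\kappa)$ has variance $\rho\|P_{\pi\rho}^{(p)}\|_{L^2}^2=\rho\,(2p)!/(\pi(2\pi\rho)^{2p+1})$. Hence $X_n/s_n\to\Nor(0,1)$. By Section \ref{sec:regular} and Theorem \ref{th:transition}, the conditional law of $Y_n(f)$ given the initial points converges almost surely to $\Nor(0,\sigma_\infty(f)^2)$. So $(X_n/s_n,Y_n(f))$ converges to a pair of independent Gaussians. The claim follows by passing to subsequences along which $s_n$ converges in $[0,\infty]$.

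\emph{The case $0<\tau<\infty$.} Here and in the next case, $Y_n(f)/\sqrt{n\eta_n}\to0$ in $L^2$ by Theorem \ref{th:bv}. By \eqref{U} and \eqref{Xn},
\[
\frac{X_n}{\sqrt{n\eta_n}}\to\frac1\pi\int f(u)\Im V(u+\theta\kappa)\dd u=\sqrt\rho\int(P_\tau*f)(u-\theta\Re\kappa)\dd W(u),
\]
which has the stated variance.

\emph{The case $\tau=0$.} Let $\tilde f$ be a compactly supported almost analytic extension of $f$, symmetric under conjugation, with $|\bar\partial\tilde f(\zeta)|\le C|\Im\zeta|^3$. The Helffer--Sj\"ostrand formula gives
\begin{equation}\label{HS}
\frac{X_n}{\sqrt{n\eta_n}}=\frac2\pi\Re\int_\HH\bar\partial\tilde f(\zeta)\,U_n(\zeta)\dd^2\zeta,
\end{equation}
where $U_n(\zeta)=\sqrt{n\eta_n}\,(m_{t_n}-m_{t_n}^\nu)(E_n+\eta_n\zeta)$ on all of $\HH$. To pass to the limit we need a bound near the real axis.

We write $t,\eta$ for $t_n,\eta_n$ and assume $t\le\eta$. Let $z=E_n+\eta\zeta$ and $y=\Im\zeta$, with $\zeta$ in a bounded subset of $\HH$. The event $\Omega_n=\{|m_t(z_n)|\le2|\kappa|\}$ has probability tending to one. For real $x$ we have $|x-z_n|\le C|x-z|/y$, which implies $|m_t(z)-m_t(z_n)|\le C\Im m_t(z_n)/y$. So on $\Omega_n$,
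\[
|m_t(z)|\le\frac Cy,\qquad|m_t'(z)|\le\frac{\Im m_t(z)}{\eta y}\le\frac C{\eta y^2}.
\]
Put $w=z+tm_t^\nu(z)$ and $e=m_0(w)-m_0^\nu(w)$. The deterministic point $w$ tends to $E$ uniformly in $\zeta$, because $|w-z|\le\sqrt t$. Hence $m_t^\nu(z)=m_0^\nu(w)$ is bounded, and
\[
\EE|e|^2\le\frac{\Im m_0^\nu(w)}{n\Im w}\le\frac C{n\eta y}.
\]
If $|e|\le y/2$, then $t|e|\le\Im z/2$, and $m_0(w)$ solves \eqref{fc} at the point $z-te$. Thus $m_t(z-te)=m_t^\nu(z)+e$, and on $\Omega_n$ we get
\[
|m_t(z)-m_t^\nu(z)|\le C|e|/y^2 .
\]
If $|e|>y/2$, the same bound holds on $\Omega_n$, since the left-hand side is at most $C/y$. Therefore $\EE[\mathbf 1_{\Omega_n}|U_n(\zeta)|]\le Cy^{-5/2}$.

It follows that the part of \eqref{HS} with $y<\delta$ tends to zero in probability, as $n\to\infty$ and then $\delta\to0$. On the remaining part we use \eqref{U}. So \eqref{HS} converges to $\frac2\pi\Re\int_\HH\bar\partial\tilde f\,V\dd^2\zeta=\sqrt\rho\int f\dd W$, which has variance $\rho\|f\|_{L^2}^2$.
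\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} A. Adhikari and J. Huang, \emph{Dyson Brownian motion for general $\beta$ and potential at the edge}, Probab. Theory Related Fields 178 (2020), 893--950.
\bibitem{BL} F. Bekerman and A. Lodhia, \emph{Mesoscopic central limit theorem for general $\beta$-ensembles}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018).
\bibitem{Bi} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.
\bibitem{Bo} P. Bourgade, \emph{Extreme gaps between eigenvalues of Wigner matrices}, J. Eur. Math. Soc. 24 (2022).
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022).
\bibitem{CL} E. C\'epa and D. L\'epingle, \emph{Diffusing particles with electrostatic repulsion}, Probab. Theory Related Fields 107 (1997), 429--449.
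\bibitem{DF} S. Dallaporta and M. F\'evrier, \emph{Fluctuations of linear spectral statistics of deformed Wigner matrices}, arXiv:1903.11324.
\bibitem{Da} B. Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. 43 (1976), 697--704.
\bibitem{DJ} M. Duits and K. Johansson, \emph{On mesoscopic equilibrium for linear statistics in Dyson's Brownian motion}, arXiv:1312.4295; Mem. Amer. Math. Soc. 255 (2018).
\bibitem{DLP} C. Dworaczek Guera, G. Lambert and L. Peilen, \emph{Mesoscopic transition for $\beta$-ensembles at intermediary temperature}, arXiv:2609.25301.
\bibitem{Dy} F. J. Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. 3 (1962), 1191--1198.
\bibitem{ES} O. Enchev and D. W. Stroock, \emph{Rademacher's theorem for Wiener functionals}, Ann. Probab. 21 (1993), 25--33.
\bibitem{HL} J. Huang and B. Landon, \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab. Theory Related Fields 175 (2019), 209--253.
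\bibitem{HX} J. Huang and S. Xu, \emph{Support of Dyson Brownian motion}, arXiv:2609.01770.
\bibitem{HXX} J. Huang, S. Xu and Y. Xu, \emph{Dynamical edge universality and the Airy$_\beta$ line ensemble}, arXiv:2611.25364.
\bibitem{JL} H. C. Ji and J. O. Lee, \emph{Gaussian fluctuations for linear spectral statistics of deformed Wigner matrices}, arXiv:1712.00931.
\bibitem{LS} B. Landon and P. Sosoe, \emph{Almost-optimal bulk regularity conditions in the CLT for Wigner matrices}, arXiv:2204.03419.
\bibitem{LSY} B. Landon, P. Sosoe and H.-T. Yau, \emph{Fixed energy universality of Dyson Brownian motion}, Adv. Math. 346 (2019).
\bibitem{LSX} Y. Li, K. Schnelli and Y. Xu, \emph{Central limit theorem for mesoscopic eigenvalue statistics of deformed Wigner matrices and sample covariance matrices}, arXiv:1909.12821.
\bibitem{Pe} L. Peilen, \emph{Local laws and a mesoscopic CLT for $\beta$-ensembles}, Comm. Pure Appl. Math. 77 (2024).
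\bibitem{Ri} V. Riabov, \emph{Linear eigenvalue statistics at the cusp}, arXiv:2307.07432.
\bibitem{Zh} A. Zhang, \emph{Almost-optimal bulk regularity conditions in the CLT for G$\beta$E}, arXiv:2610.24211.
\end{thebibliography}
\end{document}
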